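# Curves of traveling waves for nonlinear Schrödinger equations with nonzero conditions at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the upper branch predicted by Jones and Roberts for the three-dimensional Gross–Pitaevskii equation exists as a continuum. There is a continuous curve of finite energy traveling waves whose speeds tend to the sound velocity and whose rescaled profiles approach solitary waves of the KP-I equation. The same holds for every analytic nonlinearity with a nondegenerate transonic limit. For the planar cubic–quintic equation with small sound velocity we obtain a global curve, which starts at a stationary bubble and passes through every subsonic speed. No uniqueness or nondegeneracy of KP-I waves is used. We show instead that those with nonnegative Fourier transform form a compact isolated set of degree $\pm1$.

## 1. Introduction

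This paper deals with the equation
$$
i\partial_t\Phi+\Delta\Phi+F(|\Phi|^2)\Phi=0\quad\text{in }\mathbb R^N,\qquad N\in\{2,3\},\tag{1.1}
$$
where $|\Phi|\to1$ at infinity, $F(1)=0$ and $F'(1)<0$. The main examples come from superfluidity and nonlinear optics. They are the Gross–Pitaevskii (GP) equation, $F(s)=1-s$, and the cubic–quintic equation, which after scaling corresponds to
$$
F(s)=(1-s)(s-a),\qquad 0<a<1.\tag{1.2}
$$
The sound velocity is $v_s=\sqrt{-2F'(1)}$. A traveling wave $\Phi=\psi(x_1-ct,x')$ solves
$$
-ic\,\partial_1\psi+\Delta\psi+F(|\psi|^2)\psi=0.\tag{1.3}
$$
With $V(s)=\int_s^1F$, the energy and the momentum of a wave $\psi=\rho e^{i\theta}$ without zeros are
$$
E(\psi)=\int|\nabla\psi|^2+V(|\psi|^2)\,dx,\qquad p(\psi)=\int(\rho^2-1)\,\partial_1\theta\,dx .
$$

**Traveling waves and the Jones–Roberts branches.** Jones, Putterman and Roberts [17, 18] found numerically that the traveling waves of (GP) are organized in *branches*, along which the speed runs from $0$ to $v_s$. In dimension three the energy–momentum diagram has a lower branch of vortex rings and an upper branch of rarefaction pulses. Along the upper branch $c\to v_s$, and the profiles should approach solitary waves of the Kadomtsev–Petviashvili I (KP-I) equation. Branches for other nonlinearities were computed in [13].

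Existence at each subsonic speed is now well understood. It was proved by Mariş [26] for $N\ge3$ and general $F$. For planar (GP) it was proved by Bellazzini and Ruiz [2] for almost every speed, and by Gui, Lai, Qin and Wei [16] for every speed. Waves of prescribed momentum were obtained in [4, 11]. Chiron and Mariş [10] showed that the three-dimensional waves of [26] converge to ground states of KP-I as $c\to v_s$.

All these constructions are variational, and they do not say that waves of nearby speeds are close to each other. In the introduction of [26], the existence of a continuum of solutions is singled out as the part of the conjecture on the upper branch that remains unproved.

Branches have so far been obtained from the implicit function theorem, near one end of the interval of speeds. For small speeds see [12, 22, 25]. Near $v_s$, planar branches were constructed in [9, 23] from the nondegeneracy of the explicit KP-I lump [24]. In dimension three KP-I has solitary waves [8], but to our knowledge none of them is known to be nondegenerate, or even isolated. We also know of no equation (1.1) in dimension $N\ge2$ for which a connected family of waves covering all subsonic speeds has been constructed.

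**Main results.** We use the following assumptions.

**A1.** $F$ is continuous on $[0,\infty)$ and real analytic near $1$, with $F(1)=0$ and $F'(1)<0$.

**A2.** The number $\gamma=3v_s^2-2F''(1)$ is not zero.

Assumption (A2) is the condition $\Gamma\neq0$ of [10]. We have $\gamma=6$ for (GP) and $\gamma=10-6a$ for (1.2). We write $F\in\mathcal F_K$ if (A1) holds, $F$ extends holomorphically to the disc $|s-1|<1/K$ with $|F|\le K$ there, and $|\gamma|\ge1/K$. Any $F$ satisfying (A1) and (A2) lies in some $\mathcal F_K$.

By a *curve of traveling waves* we mean a family $(c(\tau),\psi_\tau)$ of nonconstant finite energy solutions $\psi_\tau=\rho_\tau e^{i\theta_\tau}$ of (1.3), with $\rho_\tau>0$ and $\theta_\tau(0)=0$, such that
$$
\tau\longmapsto\big(c(\tau),\ \rho_\tau-1,\ \nabla\theta_\tau\big)\in\mathbb R\times H^2\times H^2\quad\text{is continuous.}
$$
All our waves are axially symmetric and satisfy $\psi(-x_1,x')=\overline{\psi(x_1,x')}$.

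Let $\mathcal W$ be the set of nonzero real $w\in H^2(\mathbb R^N)$, even in $y_1$ and radial in $y'$, which satisfy $\hat w\ge0$ and the KP-I solitary wave equation
$$
\partial_1^2\,(w-\partial_1^2w-w^2)+\Delta_{y'}w=0.\tag{1.4}
$$
We shall see that $\mathcal W$ is nonempty and compact in $H^2$.

**Theorem 1.1.** *Let $N\in\{2,3\}$ and assume (A1) and (A2). There is a curve of traveling waves, defined for $\tau\in[0,\infty)$, such that $0<c(\tau)<v_s$ and $c(\tau)\to v_s$ as $\tau\to\infty$. Moreover, with $\varepsilon=\sqrt{v_s^2-c(\tau)^2}$,*
$$
\rho_\tau(x)=1-\frac{\varepsilon^2}{\gamma}\,w_\tau\Big(\varepsilon x_1,\frac{\varepsilon^2}{v_s}x'\Big),\qquad \operatorname{dist}_{H^2}(w_\tau,\mathcal W)\longrightarrow0\quad\text{as }\tau\to\infty.\tag{1.5}
$$

The new case is $N=3$. Together with Proposition 6.1 it gives the upper branch.

**Corollary 1.2.** *The Gross–Pitaevskii equation in $\mathbb R^3$ has a curve of traveling waves along which $c\to\sqrt2$, $p\to\infty$ and $E-\sqrt2\,p\to0^+$.*

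Our second result is global.

**Theorem 1.3.** *Let $K>0$.*

*i) Let $N=2$. There is $v_0>0$ such that, for every $F\in\mathcal F_K$ with $v_s<v_0$, there is a curve of traveling waves defined for $\tau\in[0,\infty)$ with*
$$
c(0)=0,\qquad 0\le c(\tau)<v_s,\qquad \lim_{\tau\to\infty}c(\tau)=v_s .
$$
*The function $\psi_0$ is a real radial stationary solution, and (1.5) holds.*

*ii) Let $N=3$ and $0<\vartheta<1$. There is $v_0>0$ such that, for every $F\in\mathcal F_K$ with $v_s<v_0$, a curve of traveling waves joins a real radial stationary solution to a wave of speed $\vartheta v_s$.*

The nonlinearities (1.2) all belong to $\mathcal F_2$ and have $v_s^2=2(1-a)$. Hence:

**Corollary 1.4.** *There is $a_0<1$ such that, for $a_0<a<1$, the planar cubic–quintic equation has a curve of traveling waves which starts at a stationary bubble, passes through every subsonic speed and ends in the KP-I limit.*

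These results fall short of the full picture of [17, 18]. For (GP) we do not prove that the curve of Corollary 1.2 continues to the vortex rings. Nor do we prove that $c(\tau)$ is monotone, or that our waves are the minimizers of [26].

**Notation and function spaces.** We normalize the Fourier transform by $u(y)=\int\hat u(k)e^{ik\cdot y}dk$, so that $\widehat{uv}=\hat u*\hat v$. A symbol and its Fourier multiplier are denoted by the same letter. We write $\|\cdot\|_q$ for the norm of $L^q$ and $\|\cdot\|$ for the norm of $H^2$. Since $N\le3$, the space $H^2$ is an algebra and $\|\hat u\|_1\le C\|u\|$. We work in
$$
X=\{u\in H^2(\mathbb R^N,\mathbb R)\mid u\text{ is even in }y_1\text{ and radial in }y'\},
$$
where "radial" means "even" if $N=2$. Elements of $X$ have real even Fourier transforms. The closed ball of radius $R$ in $X$ is $B_R$.

**Some ideas in the proofs and outline of the paper.** In section 2 we write (1.3) as an $O(\varepsilon)$ perturbation of a model equation $Aw=w^2$. The symbol $A$ depends on $\kappa=\varepsilon/v_s$. The model is (1.4) for $\kappa=0$ and $-\Delta w+w=w^2$ for $\kappa=1$.

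Section 3 is the core of the paper. It shows that the solutions of the model with $f=\hat w\ge0$ form a compact set, although nothing is assumed about their energy or Morse index. The starting point is the inequality
$$
\int Ag^2-\int(f*g)\,g\ \ge\ \frac12\int A\,(g^{\rm odd})^2 .
$$
We apply it to a truncated translate of $f$. For suitable small translations the left side is small, so the translate is almost even. In physical space this says that $w$ is concentrated near the origin. Concentration then gives an upper bound for the energy.

In section 4 we compute the degree of this compact set by deforming $A$ to $1+|k|^2$, where the solution is unique and nondegenerate. A nonzero degree survives perturbation and produces continua, and analyticity turns these into curves. Section 5 proves the theorems, and section 6 computes the energy and the momentum.

Some of the tools have a long history. Degree theory in cones was applied to one-dimensional solitary waves by Benjamin, Bona and Bose [3]. Positivity of the Fourier transform was exploited by Albert [1] and, in higher dimensions, in [7]. Deforming a nonlocal equation to the local one is the strategy of Frank and Lenzmann [14]. The factor $\frac12$ above expresses that three exchangeable random variables have correlation at least $-\frac12$, and its use is reminiscent of Blachman's proof [6] of the convolution inequality for Fisher information. The a priori estimates of section 3 appear to be new.

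## 2. A fixed point formulation

Let $\Lambda=\{(\kappa,\mu)\in[0,1]^2\mid\kappa\mu=0\}$. For $\lambda=(\kappa,\mu)\in\Lambda$ and $k_1\ne0$ put
$$
|k|_\kappa^2=k_1^2+\kappa^2|k'|^2,\qquad L=\mu+(1-\mu)|k|_\kappa^2,\qquad U=\frac{(1-\kappa^2)|k'|^2}{L},
$$
$$
A_\lambda=1+|k|_\kappa^2+U,\qquad m_\lambda=A_\lambda^{-1},\qquad n_\lambda=A_\lambda^{-1/2}.
$$
In particular,
$$
A_{(\kappa,0)}=|k|_\kappa^2+\frac{|k|^2}{|k|_\kappa^2},\qquad A_{(0,0)}=1+k_1^2+\frac{|k'|^2}{k_1^2},\qquad A_{(1,0)}=A_{(0,1)}=1+|k|^2 .
$$
Thus (1.4) is the equation $w=m_{(0,0)}(w^2)$. The segment $\mu=0$ comes from (1.3), and the segment $\kappa=0$ is an auxiliary homotopy. We omit the index $\lambda$ when it is clear.

**Lemma 2.1.** *The following hold uniformly in $\lambda\in\Lambda$.*

*i) $m\le1$ and $m\le\bar m:=2(1+k_1^2+|k'|)^{-1}$. The function $\bar m$ lies in $L^q$ for $q>N-\frac12$.*

*ii) $|\nabla\log A|\le4/\min(1,|k_1|)$.*

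*iii) $m$ extends smoothly to $\mathbb R^N\setminus\{0\}$, and $|k|\,|\nabla m|\le C$.*

*iv) $|n_{(\kappa,0)}-n_{(0,0)}|\le\kappa$. For each $s$, the map $(\lambda,u)\mapsto n_\lambda u$ is continuous from $\Lambda\times H^s$ to $H^{s+1/2}$.*

*Proof.* i) Clearly $A\ge1+k_1^2$. We also have $A\ge2|k'|$: indeed $A\ge2|k|$ if $\mu=0$, and $L\le1+k_1^2$ if $\kappa=0$.

ii) We have $|\nabla|k|_\kappa^2|\le2|k|_\kappa\le A$ and $|\nabla L|\le2\sqrt L$. Hence
$$
|\nabla U|\le\frac{2\sqrt U+2U}{\sqrt L}\le\frac{3A}{\sqrt L},
$$
and $\sqrt L\ge\min(1,|k_1|)$.

iii) The denominator of $m=L/(AL)$ is a polynomial which can vanish only at $k=0$. On both segments $|k|\le CA$ and $|k|^2\le2AL$. The bounds in (ii) then give $|k|\,|\nabla A|\le CA^2$.

iv) We have $n_{(\kappa,0)}=t(t^4+|k|^2)^{-1/2}$ with $t=|k|_\kappa$. The $t$-derivative of this expression is bounded by $1/|k|$, and $0\le|k|_\kappa-|k_1|\le\kappa|k'|$. The last statement follows from (i) and dominated convergence. $\square$

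We define
$$
T_\lambda:X\to X,\qquad T_\lambda(z)=n_\lambda\big((n_\lambda z)^2\big).
$$
The fixed points $z$ of $T_\lambda$ correspond to the solutions $w\in X$ of $w=m_\lambda(w^2)$ through $w=n_\lambda z$ and $z=n_\lambda(w^2)$.

**Proposition 2.2.** *Given $K,R>0$, there are $\varepsilon_0,C>0$ with the following property. Let $F\in\mathcal F_K$ and $0<\kappa\le1$, and suppose that $\varepsilon:=\kappa v_s\le\varepsilon_0$. Put $c=v_s\sqrt{1-\kappa^2}$. There is a map $G_\kappa:B_R\to X$, real analytic in $(\kappa,z)$, such that*
$$
\|G_\kappa(z)\|+\|DG_\kappa(z)\|\le C\varepsilon\quad\text{on }B_R,\tag{2.1}
$$
*and every nonzero solution $z\in B_R$ of*
$$
z=T_{(\kappa,0)}(z)+G_\kappa(z)\tag{2.2}
$$
*gives a nonconstant finite energy solution $\psi=\rho e^{i\theta}$ of (1.3) with*
$$
\rho(x)=1-\frac{\varepsilon^2}{\gamma}\,w(\varepsilon x_1,\varepsilon\kappa x'),\qquad w=n_{(\kappa,0)}z.\tag{2.3}
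$$
*The pair $(\rho-1,\nabla\theta)\in H^2\times H^2$ depends continuously on $(\kappa,z)$. The map $G_1$ preserves radial functions.*

*Proof. Step 1. Elimination of the phase.* Write $\rho=1-r$, $\eta=1-\rho^2=2r-r^2$ and $\nabla\theta=-\frac c2q$. Equation (1.3) holds if $q$ is a gradient and
$$
\operatorname{div}\big((1-\eta)q\big)=\partial_1\eta,\tag{2.4}
$$
$$
-\Delta r+(1-r)\Big[F\big((1-r)^2\big)-\frac{c^2}2q_1-\frac{c^2}4|q|^2\Big]=0.\tag{2.5}
$$
We regard $r$ and $q$ as functions of $y=(\varepsilon x_1,\varepsilon\kappa x')$, and we take norms in this variable. The projection $\Pi=\nabla_x\Delta_x^{-1}\operatorname{div}_x$ has symbol $k^\kappa\otimes k^\kappa/|k|_\kappa^2$, where $k^\kappa=(k_1,\kappa k')$. Its norm on $H^2$ is at most one.

For small $r\in X$, a Neumann series gives a unique $q\in H^2$ such that
$$
q=\Pi\big(\eta\,(e_1+q)\big).\tag{2.6}
$$
This $q$ is a gradient in $x$ and solves (2.4). Let $\mathcal R=\Pi e_1$, a vector multiplier. Uniformly in $\kappa$,
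$$
q=2\mathcal Rr+\Pi\big(4r\,\mathcal Rr-r^2e_1\big)+O(\|r\|^3).\tag{2.7}
$$

*Step 2. Expansion of (2.5).* We have
$$
(1-r)F\big((1-r)^2\big)=v_s^2r+\Big(2F''(1)-\frac32v_s^2\Big)r^2+O(\|r\|^3).
$$
The linear part of (2.5) has symbol
$$
\varepsilon^2|k|_\kappa^2+v_s^2-c^2\frac{k_1^2}{|k|_\kappa^2}=\varepsilon^2A_{(\kappa,0)} .
$$
Put $S=\mathcal R-e_1$. By (2.7), equation (2.5) becomes
$$
\varepsilon^2Ar=\Big(\gamma-\frac32\varepsilon^2\Big)r^2+c^2\mathcal B(r)+\mathcal C(r),
$$
$$
\mathcal B(r)=3r\,S_1r+|Sr|^2+2S\cdot(r\,\mathcal Rr)-\frac12S_1(r^2).
$$
Here $\mathcal C$ is a power series in $r\in H^2$ which starts with cubic terms. Its radius of convergence and its bounds depend only on $K$.

Setting $r=\varepsilon^2w/\gamma$ and $w=nz$, we see that (2.5) follows from (2.2) if
$$
G_\kappa(z)=n\Big[-\frac{3\varepsilon^2}{2\gamma}w^2+\frac{c^2}{\gamma}\mathcal B(w)+\frac{\gamma}{\varepsilon^4}\,\mathcal C\Big(\frac{\varepsilon^2}{\gamma}w\Big)\Big].
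$$
All the operations commute with the symmetries that define $X$, so $G_\kappa$ takes values in $X$. If $\kappa=1$, then $c=0$ and $G_\kappa$ commutes with all rotations.

*Step 3. Estimates.* The first and third terms of $G_\kappa$ are $O(\varepsilon^2)$ in $C^1(B_R)$. For the second, note that $|S(k)|=\kappa|k'|/|k|_\kappa$ and $n(k)\le|k|_\kappa/|k|$. Hence
$$
n\,|S|\le\kappa.\tag{2.8}
$$
Every term of $n\mathcal B(nz)$ contains a factor $S$ next to a factor $n$. The second term is therefore $O(c^2\kappa)$, and $c^2\kappa\le v_s\varepsilon\le C(K)\varepsilon$. This proves (2.1).

The symbols $n_{(\kappa,0)}$ and $\Pi$ are analytic functions of $\kappa\in(0,\infty)$ with values in $L^\infty$. This gives the analyticity of $G$, and also that of $(\kappa,z)\mapsto T_{(\kappa,0)}(z)$.

Finally, $\rho\ge\frac12$ if $\varepsilon_0$ is small. Define $\theta$ by $\nabla\theta=-\frac c2q$ and $\theta(0)=0$. It is odd in $x_1$ and radial in $x'$. Since $r,q\in H^2$, the function $\psi=\rho e^{i\theta}$ has finite energy and solves (1.3). It is nonconstant because $w\neq0$. The continuity statement follows from the strong continuity of dilations on $H^2$. $\square$

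## 3. Solutions with nonnegative Fourier transform

Throughout this section $\lambda\in\Lambda$, and $w\in X\setminus\{0\}$ satisfies $w=m(w^2)$ and $\hat w\ge0$. We write
$$
f=\hat w,\qquad h=f*f,\qquad d\nu=Af^2\,dk,\qquad M=\int f^2,\qquad I=\int d\nu .
$$
Thus $f=mh$ and $d\nu=fh\,dk=mh^2dk$. Constants do not depend on $\lambda$ or $w$.

The function $f$ is even and lies in $L^1\cap L^2$. Hence $h$ is continuous and integrable, $0\le h\le h(0)=M$, and $I<\infty$. From $\|f\|_1\le\|h\|_1=\|f\|_1^2$ we get
$$
\|f\|_1\ge1.\tag{3.1}
$$
Since $h(0)>0$, we have $f>0$ a.e. on a ball centered at the origin. The equation then gives $f>0$ a.e. on the ball of twice the radius. Therefore $f>0$ a.e. on $\mathbb R^N$.

**Lemma 3.1.** *Let $g$ be real with $\int Ag^2<\infty$, and let $g^{\rm odd}(k)=\frac12(g(k)-g(-k))$. Then*
$$
\mathcal Q(g):=\int Ag^2-\int(f*g)\,g\ \ge\ \frac12\int A\,(g^{\rm odd})^2.\tag{3.2}
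$$
*In particular,*
$$
\int_{|k|\le1}f\le C.\tag{3.3}
$$

*Proof.* On the set of triples $(k,l,l')$ with $k+l+l'=0$ consider the measure
$$
d\pi=f(k)f(l)f(l')\,dk\,dl .
$$
It is invariant under permutations, and each of its marginals is $\nu$. With $\varphi=g/f$,
$$
\int Ag^2=\int\varphi(k)^2\,d\pi,\qquad\int(f*g)\,g=\int\varphi(k)\varphi(-l)\,d\pi .
$$
The Cauchy–Schwarz inequality gives $\mathcal Q(g)\ge0$. Expanding $\int(\varphi(k)+\varphi(l)+\varphi(l'))^2d\pi\ge0$, we get
$$
-\int\varphi(k)\varphi(l)\,d\pi\le\frac12\int\varphi(k)^2d\pi .
$$
Hence $\mathcal Q(g)\ge\frac12\int Ag^2$ if $g$ is odd. Even and odd functions are orthogonal for $\mathcal Q$, so (3.2) follows.

Now let $g$ be the indicator function of $H=\{1\le k_1\le4,\ |k'|\le2\}$. Since $A\le C$ on $H$, the inequality $\mathcal Q(g)\ge0$ gives $\int f(k)\,|H\cap(H+k)|\,dk\le C$. This implies (3.3). $\square$

For $\delta\in\mathbb R^N$ we write $u^\delta=u(\cdot-\delta)$. The translate $f^\delta$ need not satisfy $\int A(f^\delta)^2<\infty$, so we truncate it.

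**Lemma 3.2.** *Let*
$$
g=\min(m,m^\delta)\,h^\delta,\qquad\beta(\delta)=\int\Big(1-\frac{A(k)}{A(k+\delta)}\Big)_+d\nu(k).
$$
*Then $0\le g\le f^\delta$, and*
$$
\int(f^\delta-g)^2\le\beta(\delta),\qquad\int A\,(g^{\rm odd})^2\le2\beta(\delta),\qquad\int Ag^2\ge I-2\beta(\delta).\tag{3.4}
$$

*Proof.* Put $e=f^\delta-g=(m^\delta-m)_+h^\delta$ and $\beta=\beta(\delta)$. A change of variables gives $\int e\,h^\delta=\beta$. Since $0\le e\le h^\delta$, the first inequality follows.

We have $Ag\le h^\delta$, so $\int Ag^2\le\int g\,h^\delta=I-\beta$. On the other hand $f*f^\delta=h^\delta$, and $\int(f*e)\,e\ge0$ because $f,e\ge0$. Therefore
$$
\int(f*g)\,g=I-2\int e\,h^\delta+\int(f*e)\,e\ \ge\ I-2\beta .
$$
Thus $\mathcal Q(g)\le\beta$, and the second inequality follows from (3.2). The third follows from $\mathcal Q(g)\ge0$. $\square$

The symbol $A$ can be singular on $\{k_1=0\}$, but a translation away from this hyperplane hardly increases it. This is the reason for the next lemma.

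**Lemma 3.3.** *Let $0<\alpha\le\frac12$ and $d_j=(\alpha/4)^j$, and put*
$$
D_j=\{\delta\mid d_j\le\delta_1\le2d_j,\ |\delta'|\le\alpha d_j\}.
$$
*There is $j\in\{1,\dots,\lceil1/\alpha\rceil\}$ such that $\beta(\delta)\le13\alpha I$ for all $\delta\in D_j$.*

*Proof.* The slabs $\Sigma_j=\{d_j/2<|k_1|\le2d_j/\alpha\}$ are disjoint, because $2d_j/\alpha=d_{j-1}/2$. Choose $j$ in the stated range with $\nu(\Sigma_j)\le\alpha I$, and write $d=d_j$. It suffices to prove that
$$
A(k+\delta)\le e^{12\alpha}A(k)\qquad\text{for }\delta\in D_j\text{ and a.e. }k\notin\Sigma_j .
$$

If $|k_1|>2d/\alpha$, the first coordinate has modulus at least $d/\alpha$ on the segment from $k$ to $k+\delta$. Since $|\delta|\le3d$, the claim follows from Lemma 2.1 (ii).

If $|k_1|\le d/2$, then $|k_1|\le d/2\le k_1+\delta_1\le5d/2$. Passing from $k$ to $k+\delta_1e_1$ therefore does not increase $U$, and it increases $|k|_\kappa^2$ by at most $25d^2/4\le\alpha$. So $A(k+\delta_1e_1)\le e^\alpha A(k)$. By Lemma 2.1 (ii), the further translation by $(0,\delta')$ multiplies $A$ by at most $e^{8\alpha}$. $\square$

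**Lemma 3.4.** *For each $\omega\in(0,1]$ there is $C(\omega)$ such that, for every $B>0$,*
$$
\nu(\{A\le B\})\ge\omega I\quad\Longrightarrow\quad I\le C(\omega)B .
$$

*Proof.* Apply Lemma 3.3 with $13\alpha=\omega/32$. Let $\delta\in D_j$, so that $\beta=\beta(\delta)\le\omega I/32$, and let $g$ be as in Lemma 3.2. We have
$$
(Ag^2)(k+\delta)\,dk=b(k)\,d\nu(k),\qquad b(k)=\min\Big(\frac{A(k)}{A(k+\delta)},\frac{A(k+\delta)}{A(k)}\Big).
$$
By (3.4), $\int(1-b)\,d\nu\le2\beta$, and so $\nu(\{b<\frac12\})\le4\beta$. If $A(k)\le B$ and $b(k)\ge\frac12$, then $A(k+\delta)\le2B$. Hence
$$
\int_{\{A\le2B\}}Ag^2\ge\frac12(\omega I-4\beta).
$$
The set $\{A\le2B\}$ is symmetric. Using (3.4) again,
$$
\int_{\{A\le2B\}}A(k)\,g(k)g(-k)\,dk=\int_{\{A\le2B\}}A\big(g^2-2(g^{\rm odd})^2\big)\ge\frac{\omega I}2-6\beta\ge\frac{\omega I}4 .
$$
Since $f$ is even and $0\le g\le f^\delta$, it follows that
$$
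h(2\delta)=\int f^\delta(k)f^\delta(-k)\,dk\ge\int g(k)g(-k)\,dk\ge\frac{\omega I}{8B}\qquad\text{for all }\delta\in D_j .
$$
The set $2D_j$ lies in the unit ball. Its measure, and the infimum of $m$ on it, are bounded below in terms of $\omega$ only. The conclusion follows from $\int_{2D_j}mh\le C$, which is a consequence of (3.3). $\square$

To use Lemma 3.4 we must know that a fixed part of $\nu$ sits where $A$ is bounded. This will come from Pohozaev identities.

**Lemma 3.5.** *For $j=1,\dots,N$ we have $\int k_j(\partial_jA)f^2\,dk=I/3$.*

*Proof.* Let $\chi(y)=e^{-|y|^2}$ and $\chi_R=\chi(\cdot/R)$, and put
$$
J_R=\int k_jf\,\partial_j(h*\hat\chi_R)\,dk .
$$
By Parseval's identity and dominated convergence,
$$
(2\pi)^NJ_R=\int(\partial_jw)\,y_jw^2\chi_R\,dy=-\frac13\int w^3\,\partial_j(y_j\chi_R)\,dy\longrightarrow-\frac13\int w^3=-\frac{(2\pi)^N}3I .
$$
On the other hand $k_jf=bh$, where $b=k_jm$ is Lipschitz by Lemma 2.1 (iii). Since $\partial_j\hat\chi$ is odd, symmetrization gives
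$$
J_R=\frac12\iint R\big(b(k)-b(k-l/R)\big)\,(\partial_j\hat\chi)(l)\,h(k)\,h(k-l/R)\,dl\,dk .
$$
The function $h$ is bounded, continuous and integrable, and $\int l\,\partial_j\hat\chi(l)\,dl=-e_j$. Hence $J_R\to-\frac12\int(\partial_jb)h^2$. Comparing the two limits gives $\int k_j(\partial_jm)h^2=-I/3$, which is the claim. $\square$

**Lemma 3.6.** *i) If $\kappa=0$, then $M\ge\frac{7-2N}6I$, with equality if $\mu=0$.*

*ii) If $\mu=0$, then $M\ge\frac12\kappa^2I$.*

*iii) If $\mu=0$ and $N=2$, then $I\le CM$.*

*Proof.* i) Here $k'\cdot\nabla_{k'}A=2U$ and $k_1\partial_1A\ge2k_1^2-2U$, with equality if $\mu=0$. Lemma 3.5 gives $\int Uf^2=\frac{N-1}6I$ and $\int k_1^2f^2\le\frac N6I$. It remains to use $I=M+\int(k_1^2+U)f^2$.

ii) Here $k\cdot\nabla A=2|k|_\kappa^2$. Hence
$$
\int|k|_\kappa^2f^2=\frac N6I,\qquad\int(1+U)f^2=\Big(1-\frac N6\Big)I,\tag{3.5}
$$
and $1+U=|k|^2/|k|_\kappa^2\le\kappa^{-2}$.

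iii) We may assume that $\kappa>0$ and $M\le I/12$. Then $\int Uf^2\ge\frac7{12}I$ by (3.5). Since $k_2\partial_2A=2\kappa^2k_2^2+2Uk_1^2/|k|_\kappa^2$, Lemma 3.5 gives
$$
\int U\,\frac{k_1^2}{|k|_\kappa^2}\,f^2\le\frac I6 .
$$
Therefore the set $\{|k_1|>2\kappa|k_2|\}$ contributes at most $\frac5{24}I$ to $\int Uf^2$. On $\{|k|_\kappa>2/\kappa\}$ we have $U\le\kappa^{-2}\le\frac14|k|_\kappa^2$, so by (3.5) this set contributes at most $\frac1{12}I$. We infer that
$$
\nu(\Omega)\ge\frac I4,\qquad\text{where }\ \Omega=\{|k_1|\le2\kappa|k_2|,\ |k|_\kappa\le2/\kappa\}.
$$
On $\Omega$ we have $\frac15\kappa^{-2}\le A\le5\kappa^{-2}$. The upper bound and Lemma 3.4 give $\kappa^2I\le C$. The lower bound and Young's inequality give
$$
\frac I4\le\int_\Omega mh^2\le5\kappa^2\|h\|_2^2\le5\kappa^2\|f\|_{4/3}^4 .
$$
As $N=2$, we have $\bar m\in L^{7/4}$. By Hölder's inequality,
$$
\|f\|_{4/3}^2\le\Big(\int m^{7/4}\Big)^{1/2}\int A^{7/8}f^2\le C\,I^{7/8}M^{1/8}.
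$$
Thus $I\le C\kappa^2I^{7/4}M^{1/4}\le C\,I^{3/4}M^{1/4}$, and so $I\le CM$. $\square$

We call *admissible* the following segments of $\Lambda$:

- $\{0\}\times[0,1]$;
- $[\kappa_0,1]\times\{0\}$, with $0<\kappa_0<1$;
- $[0,1]\times\{0\}$, if $N=2$.

Each of them has an endpoint at which $A=1+|k|^2$.

**Theorem 3.7.** *Let $\Lambda_0$ be admissible. The set*
$$
\mathcal K=\{(\lambda,z)\in\Lambda_0\times X\mid z=T_\lambda(z),\ z\ne0,\ \hat z\ge0\}
$$
*is compact. It is also relatively open in $\{(\lambda,z)\in\Lambda_0\times X\mid z=T_\lambda(z)\}$.*

*Proof.* Let $(\lambda,z)\in\mathcal K$ and $w=n_\lambda z$. In this proof constants may depend on $\Lambda_0$.

*Step 1. Energy bound.* By Lemma 3.6, $I\le C_0M$ for some $C_0\geq 1$. Since
$$
M=\int A^{-1}d\nu\le\nu(\{A\le2C_0\})+\frac I{2C_0},
$$
we get $\nu(\{A\le2C_0\})\ge I/(2C_0)$. Lemma 3.4 yields $M\le I\le C$.

*Step 2. Regularity.* We use $\bar m\in L^{8/3}$. Hölder's inequality gives $\|f\|_{16/11}\le I^{1/2}\|m\|_{8/3}^{1/2}\le C$. A bound for $f$ in $L^{1/s}$ gives bounds for $h$ in $L^{1/(2s-1)}$ and for $f=mh$ in $L^{1/(2s-5/8)}$. Starting from $s=\frac{11}{16}$, we reach $s=\frac34$ and then $s=\frac78$.

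So $h$ is bounded in $L^{4/3}\cap L^\infty$, hence in $L^{8/5}$, and $\|f\|_1\le\|m\|_{8/3}\|h\|_{8/5}\le C$. Since $m\le C(1+|k|)^{-1}$,
$$
\|(1+|k|)^{j+1}f\|_2\le C_j\|f\|_1\,\|(1+|k|)^jf\|_2 .
$$
Therefore $w$ is bounded in $H^3$.

*Step 3. Concentration.* Let $0<\alpha\le\frac12$, and take $D_j$ from Lemma 3.3. The odd part of $f^\delta$ is the Fourier transform of $i\sin(\delta\cdot y)\,w$. By (3.4), its $L^2$ norm is at most $3\sqrt{\beta(\delta)}$. Hence
$$
\int w^2\sin^2(\delta\cdot y)\,dy\le C\alpha\qquad\text{for }\delta\in D_j .
$$
For given $\alpha$ there are finitely many possible sets $D_j$. By the Riemann–Lebesgue lemma there is $R(\alpha)$ such that, for $|y|\ge R(\alpha)$, the mean of $\sin^2(\delta\cdot y)$ over each of them is at least $\frac14$. Averaging in $\delta$ gives
$$
\int_{|y|\ge R(\alpha)}w^2\,dy\le C\alpha .
$$
By Step 2 and Rellich's theorem, $w$ stays in a compact subset of $H^2$. So does $z=n_\lambda(w^2)$, by Lemma 2.1 (iv). The equation and the inequalities $\hat z\ge0$ and (3.1) pass to limits. Thus $\mathcal K$ is compact.

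*Step 4. Openness.* Let $(\lambda_i,z_i)\to(\lambda,z)\in\mathcal K$ with $z_i=T_{\lambda_i}(z_i)$. The real functions $f_i=n_{\lambda_i}\hat z_i$ converge to $f$ in $L^1\cap L^2$ and, along a subsequence, almost everywhere. Let $f_i^\pm$ be the positive and negative parts of $f_i$, and let $\Sigma_i=\{f_i<0\}$. Since $f_i*f_i\ge-2f_i^+*f_i^-$, we have
$$
f_i^-\le2\bar m\,\mathbf 1_{\Sigma_i}\,(f_i^+*f_i^-).
$$
The inequalities of Hölder and Young give
$$
\|f_i^-\|_2\le2\,\|\bar m\mathbf 1_{\Sigma_i}\|_3\,\|f_i^+\|_{3/2}\,\|f_i^-\|_2 .
$$
As $f>0$ a.e., dominated convergence gives $\|\bar m\mathbf 1_{\Sigma_i}\|_3\to0$. Hence $f_i^-=0$ for large $i$. The argument applies to every subsequence, so $(\lambda_i,z_i)\in\mathcal K$ for large $i$. $\square$

## 4. The topological framework

We need the following classical facts for $N=2,3$; see [15, 19, 27]. Up to translations, the equation $-\Delta W+W=W^2$ has a unique positive solution $W\in H^1$, which is radial and decreasing. The real maximizers of $\int|u|^3/\|u\|_{H^1}^3$ are the multiples of the translates of $W$. The kernel of $-\Delta+1-2W$ is spanned by $\partial_1W,\dots,\partial_NW$.

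**Lemma 4.1.** *Suppose that $A_\lambda=1+|k|^2$. Then $T_\lambda$ has exactly one nonzero fixed point $z_*$ in $X$. It is radial, $\hat z_*\ge0$, and $\mathrm{Id}-DT_\lambda(z_*)$ is invertible on $X$.*

*Proof.* A nonzero solution $w\in X$ of $w=(1-\Delta)^{-1}w^2$ is positive and even, hence equal to $W$. So $z_*=(1-\Delta)^{1/2}W$.

Let $W^\sharp$ have Fourier transform $|\hat W|$. It has the same $H^1$ norm as $W$, and $\int(W^\sharp)^3\ge\int W^3$. Thus $W^\sharp$ is a maximizer. It is even and positive at the origin, so $W^\sharp=W$ and $\hat W\ge0$.

The operator $DT_\lambda(z_*)$ is compact. If $u=DT_\lambda(z_*)u$ with $u\in X$, then $n_\lambda u$ is an even element of the kernel of $-\Delta+1-2W$. Hence $u=0$. $\square$

**Proposition 4.2.** *Let $\Lambda_0$ be admissible. There are $R,\delta_*>0$ with the following property. Let $J$ be a compact interval, and let $\lambda:J\to\Lambda_0$ and $G:J\times B_R\to X$ be continuous. Assume that each $G_\sigma=G(\sigma,\cdot)$ is bounded by $\delta_*$ and is $\delta_*$-Lipschitz. Then there is a compact set $Z\subset J\times(B_R\setminus\{0\})$ of solutions of*
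$$
z=T_{\lambda(\sigma)}(z)+G_\sigma(z)\tag{4.1}
$$
*with the following properties, where $Z_{[a,b]}=Z\cap([a,b]\times X)$.*

*i) For each $[a,b]\subset J$, some connected subset of $Z_{[a,b]}$ meets both $\{\sigma=a\}$ and $\{\sigma=b\}$.*

*ii) If $(\sigma,z)\in Z$ and $G_\sigma=0$, then $(\lambda(\sigma),z)\in\mathcal K$.*

*iii) If the right side of (4.1) extends to a real analytic map near $Z_{[a,b]}$, then $Z_{[a,b]}$ has finitely many components, and they are path connected.*

*iv) If $(\sigma,z)\in Z$, $A_{\lambda(\sigma)}=1+|k|^2$ and $G_\sigma$ preserves radial functions, then $z$ is radial.*

*Proof.* We give $\Lambda_0\times X$ the maximum distance. Let $Y$ be the projection of $\mathcal K$ on $X$. By Theorem 3.7 we can choose $\varrho>0$ such that:

- every solution of $z=T_\lambda(z)$ within distance $3\varrho$ of $\mathcal K$ lies in $\mathcal K$;
- $\operatorname{dist}(0,Y)>3\varrho$;
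- $\|DT_\lambda(z)-DT_\lambda(\tilde z)\|\le\frac18$ whenever $\|z-\tilde z\|\le3\varrho$.

The last condition can be met because $DT_\lambda(z)u=2n_\lambda(n_\lambda z\cdot n_\lambda u)$ is linear in $z$. Put $R=\max_Y\|z\|+4\varrho$.

*Step 1. Reduction to finite dimension.* For $\lambda\in\Lambda_0$, $z\in Y$ and $\|u\|\le1$, the products $n_\lambda z\cdot n_\lambda u$ are bounded in $H^2$ and uniformly small in $L^2$ at infinity. They therefore form a relatively compact subset of $H^{3/2}$. By Lemma 2.1 (iv), the vectors $DT_\lambda(z)u$ form a relatively compact subset of $X$.

Hence there is an orthogonal projection $P$ of finite rank on $X$ such that, with $P'=\mathrm{Id}-P$,
$$
\|P'DT_\lambda(z)\|\le\frac18,\qquad\|P'z\|\le\frac\varrho8,\qquad\|P'T_\lambda(z)\|\le\frac\varrho8\qquad(\lambda\in\Lambda_0,\ z\in Y).
$$
Let $\mathcal O$ be the set of $(\lambda,\xi)\in\Lambda_0\times PX$ at distance less than $\varrho$ from $\{(\lambda_0,Pz_0)\mid(\lambda_0,z_0)\in\mathcal K\}$. If $(\lambda,\xi)\in\overline{\mathcal O}$, $\zeta\in P'X$ and $\|\zeta\|\le\varrho$, then $(\lambda,\xi+\zeta)$ is within distance $3\varrho$ of $\mathcal K$. Consequently
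$$
\|P'DT_\lambda(\xi+\zeta)\|\le\frac14,\qquad\|P'T_\lambda(\xi+\zeta)\|\le\frac78\varrho .
$$
Assume that $\delta_*\le\min(\frac14,\frac\varrho{16})$, and let $(\lambda(\sigma),\xi)\in\overline{\mathcal O}$. The map
$$
\zeta\longmapsto P'(T_{\lambda(\sigma)}+G_\sigma)(\xi+\zeta)
$$
is a $\frac12$-contraction of the ball $\{\|\zeta\|\le\varrho\}$ of $P'X$ into its interior. Its fixed point $\zeta(\sigma,\xi)$ is continuous in $(\sigma,\xi)$. Define
$$
\Psi(\sigma,\xi)=\xi-P(T_{\lambda(\sigma)}+G_\sigma)\big(\xi+\zeta(\sigma,\xi)\big).
$$
We let $Z$ be the set of points $(\sigma,\xi+\zeta(\sigma,\xi))$ with $\Psi(\sigma,\xi)=0$. It is homeomorphic to the zero set of $\Psi$, hence compact, and it consists of nonzero solutions of (4.1).

Denote by $\zeta_0(\lambda,\xi)$ and $\Psi_0(\lambda,\xi)$ the corresponding maps on $\overline{\mathcal O}$ for $G=0$. Then
$$
\|\zeta(\sigma,\xi)-\zeta_0(\lambda(\sigma),\xi)\|+\|\Psi(\sigma,\xi)-\Psi_0(\lambda(\sigma),\xi)\|\le C\delta_*.\tag{4.2}
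$$

*Step 2. The degree.* By the choice of $\varrho$, the zeros of $\Psi_0$ correspond exactly to the points of $\mathcal K$. This proves (ii). It also shows that $\Psi_0$ does not vanish on the boundary of $\mathcal O$ in $\Lambda_0\times PX$. So the Brouwer degree $\deg(\Psi_0(\lambda,\cdot),\mathcal O_\lambda,0)$ on the slice $\mathcal O_\lambda$ does not depend on $\lambda$.

At the endpoint where $A=1+|k|^2$, Lemma 4.1 shows that the only zero is $Pz_*$ and that it is nondegenerate. The degree is therefore $\pm1$.

By (4.2), if $\delta_*$ is small, $\Psi$ has no zeros on the boundary and has the same degree on each slice. The Leray–Schauder continuation theorem [20] says that a family of maps with these two properties has a connected set of zeros joining any two slices. This is (i).

*Step 3. Proof of (iii) and (iv).* Under the assumption of (iii), the implicit function theorem shows that $\zeta$ and $\Psi$ are analytic near each zero with $\sigma\in[a,b]$. These zeros thus form a compact semianalytic subset of $\mathbb R\times PX$. Such a set is homeomorphic to a finite simplicial complex [21]; see also [5]. This gives (iii).

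In the situation of (iv), (4.2) and compactness show that $z$ is as close to $z_*$ as we wish if $\delta_*$ is small. On a small fixed ball around $z_*$, the map
$$
u\longmapsto u-\big(\mathrm{Id}-DT_\lambda(z_*)\big)^{-1}\big(u-T_\lambda(u)-G_\sigma(u)\big)
$$
is then a contraction which preserves radial functions. Its unique fixed point is $z$, so $z$ is radial. $\square$

Step 2 and Theorem 3.7, applied to $\Lambda_0=\{0\}\times[0,1]$, show in particular that $\mathcal W$ is nonempty and compact.

**Corollary 4.3.** *In Proposition 4.2, let $J=[0,b]$. Assume that $G_0=0$ and that the assumption of (iii) holds on $[a,b]$ for every $a>0$. Then there is a continuous path $\tau\mapsto(\sigma(\tau),z(\tau))\in Z$, $\tau\in[0,\infty)$, such that $\sigma(0)=b$, $\sigma(\tau)>0$ and*
$$
\sigma(\tau)\to0,\qquad\operatorname{dist}\big((\lambda(0),z(\tau)),\ \mathcal K\cap\{\lambda=\lambda(0)\}\big)\to0\qquad\text{as }\tau\to\infty .
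$$

*Proof.* Consider the graph whose vertices are the components of the sets $Z_{[b/(j+1),\,b/j]}$, $j\ge1$. Two vertices are joined if they intersect. By (iii), there are finitely many vertices for each $j$, and the graph is locally finite.

By (i), one of the finitely many vertices that meet $\{\sigma=b\}$ belongs to an infinite component of the graph. König's lemma gives an infinite injective path starting from this vertex, and $j\to\infty$ along it. Each vertex is path connected, so we obtain a continuous path in $Z$ along which $\sigma\to0$. The last assertion follows from (ii) and the compactness of $Z$. $\square$

## 5. Construction of the curves

*Proof of Theorem 1.1.* Take $\Lambda_0=\{0\}\times[0,1]$, and let $R$ and $\delta_*$ be given by Proposition 4.2. Let $G_\kappa$ be given by Proposition 2.2. We write (2.2) in the form
$$
z=T_{(0,0)}(z)+\tilde G_\kappa(z),\qquad\tilde G_\kappa=G_\kappa+T_{(\kappa,0)}-T_{(0,0)},
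$$
and we put $\tilde G_0=0$. By (2.1) and Lemma 2.1 (iv), $\tilde G_\kappa=O(\kappa)$ in $C^1(B_R)$.

Hence, for small $b\in(0,1)$, Corollary 4.3 applies on $J=[0,b]$ with $\sigma=\kappa$ and $\lambda(\sigma)\equiv(0,0)$. It gives a path $(\kappa(\tau),z(\tau))$ of nonzero solutions of (2.2) with $\kappa(\tau)\to0$. By Proposition 2.2 this is a curve of traveling waves with speeds
$$
c(\tau)=v_s\sqrt{1-\kappa(\tau)^2}\in(0,v_s).
$$
As $\tau\to\infty$, $z(\tau)$ approaches $\mathcal K\cap\{\lambda=(0,0)\}$. By Lemma 2.1 (iv), $w_\tau=n_{(\kappa(\tau),0)}z(\tau)$ approaches $\mathcal W$. Since $\varepsilon\kappa=\varepsilon^2/v_s$, formula (2.3) gives (1.5). $\square$

*Proof of Theorem 1.3.* i) The segment $\Lambda_0=[0,1]\times\{0\}$ is admissible because $N=2$. Let $R$ and $\delta_*$ be given by Proposition 4.2; they do not depend on $F$. Let $\varepsilon_0$ and $C$ be given by Proposition 2.2 for $K$ and $R$, and put $v_0=\min(\varepsilon_0,\delta_*/C)$.

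If $F\in\mathcal F_K$ and $v_s<v_0$, then $\varepsilon=\kappa v_s<v_0$ for *all* $\kappa\in(0,1]$. So $G_\kappa$ is defined on this whole range, and its norm in $C^1(B_R)$ is at most $\delta_*\kappa$. Put $G_0=0$, and apply Corollary 4.3 on $J=[0,1]$ with $\lambda(\kappa)=(\kappa,0)$.

We obtain a curve of traveling waves with $\kappa(0)=1$ and $\kappa(\tau)\to0$, that is, with $c(0)=0$ and $c(\tau)\to v_s$. Property (1.5) follows as above. At $\tau=0$ the phase vanishes because $c=0$, and the modulus is radial by Proposition 4.2 (iv).

ii) Take $\Lambda_0=[\kappa_0,1]\times\{0\}$ with $\kappa_0=\sqrt{1-\vartheta^2}$, and choose $v_0$ in the same way. By Proposition 4.2 (i) and (iii), there is a path of nonzero solutions of (2.2) from $\kappa=1$ to $\kappa=\kappa_0$. Its starting point is radial by (iv). $\square$

The restriction $\vartheta<1$ in dimension three comes only from Lemma 3.6 (iii), which we have proved for $N=2$.

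## 6. Further properties of the curves

We finally locate the transonic end of the curves in the energy–momentum diagram.

**Proposition 6.1.** *Along the curves of Theorem 1.1 and Theorem 1.3 (i) we have, as $\tau\to\infty$,*
$$
p(\psi_\tau)=\frac{2v_s^N}{\gamma^2}\,\varepsilon^{5-2N}\big(\|w_\tau\|_2^2+o(1)\big),
$$
$$
E(\psi_\tau)-v_s\,p(\psi_\tau)=\frac{2N-5}{7-2N}\,\frac{v_s^{N-1}}{\gamma^2}\,\varepsilon^{7-2N}\big(\|w_\tau\|_2^2+o(1)\big).
$$
*The norm $\|w_\tau\|_2$ stays between two positive constants for large $\tau$.*

*Proof.* The last statement holds because $\mathcal W$ is compact and $0\notin\mathcal W$. We use the notation of Proposition 2.2 and drop $\tau$. The change of variables gives $dx=\mathcal J\,dy$, with $\mathcal J=v_s^{N-1}\varepsilon^{1-2N}$.

Since $\Pi$ is an orthogonal projection, (2.6) implies $\int(1-\eta)|q|^2=\int\eta q_1$. Hence
$$
p=\frac c2\int\eta q_1\,dx,\qquad E-cp=\int|\nabla r|^2+V(\rho^2)-\frac{c^2}4\eta q_1\,dx .
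$$
We have $\|r\|=O(\varepsilon^2)$, and $\|Sr\|=O(\varepsilon^3)$ by (2.8). Then (2.7) gives
$$
\int\eta q_1\,dy=4\int r\,\mathcal R_1r\,dy+4\int r^3dy+O(\varepsilon^7).
$$
It follows that
$$
p=2v_s\,\mathcal J\,\frac{\varepsilon^4}{\gamma^2}\big(\|w\|_2^2+o(1)\big),
$$
which is the first formula.

Next, $V(\rho^2)=v_s^2r^2+(\frac43F''(1)-v_s^2)r^3+O(r^4)$, and $\frac43F''(1)-2v_s^2=-\frac23\gamma$. Therefore
$$
E-cp=\mathcal J\,\frac{\varepsilon^6}{\gamma^2}\Big(\|z\|_2^2-\frac23\int w^3dy+o(1)\Big).
$$
At every limit point as $\tau\to\infty$, Lemma 3.6 (i) gives $\|z\|_2^2=\int w^3=\frac6{7-2N}\|w\|_2^2$. So the bracket equals $\frac2{7-2N}\|w\|_2^2+o(1)$. Subtracting
$$
(v_s-c)\,p=\frac{\varepsilon^2p}{v_s+c}=\mathcal J\,\frac{\varepsilon^6}{\gamma^2}\big(\|w\|_2^2+o(1)\big)
$$
gives the second formula. $\square$

For $N=3$, the momentum is of order $\varepsilon^{-1}$, and $E-v_sp$ is positive and of order $\varepsilon$. The points $(p,E)$ thus trace a continuous unbounded curve which approaches the sonic line $E=v_sp$ from above. This proves Corollary 1.2.
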